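\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Oish}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof for Weighted Additive Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An \emph{additive spanner} is a subgraph that preserves distances up to a fixed additive error. Ahmed, Bodwin, Darabi Sahneh, Kobourov, and Spence extended the classic constructions to weighted graphs by means of one structural theorem: if every node keeps its $d$ lightest edges, then a shortest path that loses $\ell$ edges has $\Omega(d\ell)$ neighbors. Their proof is an amortization over the weights along the path. We give a two-paragraph proof that exhibits more than $\ell/3$ disjoint neighborhoods directly, and the resulting bound is exactly tight. We then derive all of their $+2W$, $+4W$, and $+8W$ spanners, where $W$ is the maximum edge weight, without outside results. As a separate addition, we use a theorem on stable committees to improve $+8W$ to $+6W$ at the same asymptotic size.
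\end{abstract}

\section{Introduction}

Let $G=(V,E,w)$ be a connected undirected graph with $n$ nodes and real edge weights in $(0,W]$. Given $p$ demand pairs $P\subseteq V\times V$, a subgraph $H$ is a \emph{$+c$ pairwise spanner} if
\[
\dist_H(s,t)\le \dist_G(s,t)+c \quad\text{for all }(s,t)\in P.
\]
It is a \emph{subset} spanner when $P=S\times S$, and an \emph{all-pairs} spanner when $P=V\times V$. Unweighted graphs have all-pairs spanners with error $+2$, $+4$, and $+6$ on $O(n^{3/2})$, $\Oish(n^{7/5})$, and $O(n^{4/3})$ edges respectively~\cite{ACIM,Chechik,BKMP}, and there are pairwise versions of all three~\cite{KV,Kavitha,Bodwin}.

Ahmed et al.~\cite{ABSKS} carried these constructions over to weighted graphs. They start from the \emph{$d$-light initialization} $H_0$, a weighted form of the initialization of Knudsen~\cite{Knudsen}. Here $d$ is a positive integer, each node \emph{selects} its $d$ lightest incident edges (all of them if it has fewer, with ties broken arbitrarily), and $H_0$ consists of the selected edges. Call an edge \emph{missing} if it is not in $H_0$. For a path $\pi$, let $\Gamma(\pi)$ be the set of nodes that have an $H_0$-neighbor on $\pi$. The main technical result of~\cite{ABSKS}, Theorem~5 there, says that a shortest path with $\ell$ missing edges has $|\Gamma(\pi)|=\Omega(d\ell)$. Our purpose is to give a simpler proof, which yields the following sharp form.

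\begin{theorem}\label{thm:main}
If a shortest path $\pi$ of $G$ has $\ell\ge1$ missing edges, then
\[
|\Gamma(\pi)|\ \ge\ d\left(\lfloor \ell/3\rfloor+1\right)\ >\ d\ell/3 .
\]
\end{theorem}

The only earlier proof that we know is the original one, which gives $d\ell/6$. Later work on weighted additive spanners quotes it~\cite{EGN,ABHKS,AlDhalaan,LL}, and Tzalik~\cite{Tzalik} adapts it to spanners with mixed multiplicative and additive error. We also give complete proofs of the spanner theorems of~\cite{ABSKS}, which are as follows.

\begin{theorem}\label{thm:subset}
Every $S\subseteq V$ has a $+4W$ subset spanner on $O(n|S|^{1/2})$ edges.
\end{theorem}

\begin{theorem}\label{thm:two}
There is a $+2W$ pairwise spanner on $O(np^{1/3})$ edges, and a $+2W$ all-pairs spanner on $O(n^{3/2})$ edges.
\end{theorem}

\begin{theorem}\label{thm:four}
There is a $+4W$ pairwise spanner on $O(np^{2/7})$ edges, and a $+4W$ all-pairs spanner on $O(n^{7/5}\log n)$ edges.
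\end{theorem}

\begin{theorem}\label{thm:eight}
There is a $+8W$ pairwise spanner on $O(np^{1/4})$ edges, and a $+8W$ all-pairs spanner on $O(n^{4/3})$ edges.
\end{theorem}

Ahmed et al.\ asked whether the errors in Theorems~\ref{thm:subset} and~\ref{thm:eight} can be lowered to $+2W$ and $+6W$. Errors $+(2+\eps)W$ and $+(6+\eps)W$ are known at a cost depending on $\eps$~\cite{EGN,ABHKS}. La and Le~\cite{LL} removed the $\eps$ for subset and all-pairs spanners at the cost of polylogarithmic factors. In Section~\ref{sec:gap} we show that neither cost is needed. That section is the only one that relies on an outside result, and Theorems~\ref{thm:main}--\ref{thm:eight} do not depend on it.

\subsection{Technical Overview: Why Is No Amortization Needed?}

In an unweighted graph, two nodes at least three steps apart on a shortest path have no common neighbor, because two edges are shorter than three. This is the basis of the standard unweighted bound (see, e.g.,~\cite{Bodwin}). With weights it fails, since the two edges of the detour may be heavier than the whole subpath that they bypass.

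The proof in~\cite{ABSKS} assigns to each missing edge the neighborhood of its first endpoint, and then controls the overlaps. It proves an inequality on the weights lying between two overlapping neighborhoods. It classifies each missing edge by comparison with its predecessor and its successor, and shows that most edges are favorable in one of the two directions. Finally, it bounds the number of favorable neighborhoods that can contain a given node.

We assign neighborhoods to the \emph{pieces between} the missing edges, and represent each piece by the endpoint of its lighter boundary edge. The edges selected by this node are no heavier than \emph{either} boundary edge. Each edge of a detour is therefore paid for by an edge that the detour bypasses, and the unweighted argument applies with pieces in place of nodes.

\section{Disjoint Neighborhoods Along a Shortest Path}\label{sec:main}

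\begin{proof}[of Theorem~\ref{thm:main}]
Let $e_1,\dots,e_\ell$ be the missing edges of $\pi$, in order. Deleting them splits $\pi$ into pieces $C_0,\dots,C_\ell$, possibly single nodes, where $e_i$ joins $C_{i-1}$ to $C_i$. For each piece $C_i$, take a lightest of the one or two deleted edges that touch it, and let $c_i$ be the endpoint of this edge in $C_i$. Since $c_i$ did not select this edge, it selected $d$ edges that are no heavier. Their other endpoints form a set $N_i\subseteq\Gamma(\pi)$ of size $d$.

Suppose that $x\in N_i\cap N_j$ with $j\ge i+3$ (Figure~\ref{fig:main}). As $e_{i+1}$ touches $C_i$ and $e_j$ touches $C_j$, we have
\[
\dist_G(c_i,c_j)\ \le\ w(c_i,x)+w(x,c_j)\ \le\ w(e_{i+1})+w(e_j).
\]
But the subpath of $\pi$ from $c_i$ to $c_j$ is a shortest path, and it contains the three distinct edges $e_{i+1},e_{i+2},e_j$, each of positive weight. This is a contradiction. Hence the $\lfloor\ell/3\rfloor+1$ sets $N_0,N_3,N_6,\dots$ are pairwise disjoint.
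\qed
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.6pt}]
\foreach \x/\lab in {0/i, 2.6/i+1, 5.2/i+2, 7.8/j}{
  \draw[ultra thick] (\x,0) -- (\x+1.3,0);
  \node[dot] at (\x,0) {};
  \node[dot] at (\x+1.3,0) {};
  \node at (\x+0.65,-0.35) {$C_{\lab}$};
}
\foreach \x/\lab in {-1.3/i, 1.3/i+1, 3.9/i+2, 6.5/j, 9.1/j+1}{
  \draw[dashed] (\x,0) -- (\x+1.3,0);
  \node at (\x+0.65,-0.35) {$e_{\lab}$};
}
\node[dot,label=above:$x$] (X) at (3.9,1.3) {};
\draw (0,0) -- (X) -- (7.8,0);
\node at (-0.1,0.3) {$c_i$};
\node at (7.9,0.3) {$c_j$};
\node at (1.4,1.0) {$\le w(e_{i+1})$};
\node at (6.3,1.0) {$\le w(e_j)$};
\end{tikzpicture}
\caption{The case $j=i+3$. Dashed edges are missing. The detour through $x$ would be shorter than $\pi$ by at least $w(e_{i+2})$.}
\label{fig:main}
\end{figure}

\begin{remark}
Every node counted above is joined to $\pi$ by an edge no heavier than some edge of $\pi$. So the proof also gives the local form of the theorem used in~\cite{EGN,ABHKS,LL}.
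\end{remark}

\begin{remark}
The bound is attained for all $d$ and $\ell$, even with unit weights. Divide the nodes of an $\ell$-edge path $\pi$ into $\lfloor\ell/3\rfloor+1$ blocks of at most three consecutive nodes, and join each block completely to $d$ new nodes of its own. Then $\pi$ is still a shortest path. If ties favor the new edges, all edges of $\pi$ are missing and $\Gamma(\pi)$ is exactly the set of new nodes.
\end{remark}

\section{Constructing the Spanners}\label{sec:spanners}

We now deduce Theorems~\ref{thm:subset}--\ref{thm:eight}. The constructions are known in outline, and we credit them as we go. What we change is the organization: one sampling lemma serves all three error bounds, in both the pairwise and the all-pairs setting. Fix a shortest path $\pi(s,t)$ for each pair of nodes, and write $\pi[u,v]$ for a subpath. Throughout, ``missing'' and $\Gamma$ refer to $H_0$, which has at most $nd$ edges.

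\subsection{Subset Spanners}

We use Knudsen's greedy completion~\cite{Knudsen}, with the charging argument of Elkin, Gitlitz, and Neiman~\cite{EGN}. Let $\pi=\pi(s,t)$, and let $x\in\Gamma(\pi)$ have the $H_0$-neighbor $v$ on $\pi$. In any subgraph $H'\supseteq H_0\cup\pi$, we can follow $\pi$ to $v$ and then step to $x$. This gives
\begin{align}
\dist_{H'}(s,x)+\dist_{H'}(t,x)&\le\dist_G(s,t)+2W, \label{eq:sum}\\
\dist_{H'}(z,x)\le \dist_G(z,v)+W&\le\dist_G(z,x)+2W\quad\text{for } z\in\{s,t\}. \label{eq:each}
\end{align}

\begin{proof}[of Theorem~\ref{thm:subset}]
Let $d=\lceil |S|^{1/2}\rceil$ and start with $H=H_0$. While some $s,t\in S$ have $\dist_H(s,t)>\dist_G(s,t)+4W$, add $\pi=\pi(s,t)$ to $H$.

Consider one such step and a node $x\in\Gamma(\pi)$. Before the step, $\dist_H(s,x)+\dist_H(t,x)$ exceeds $\dist_G(s,t)+4W$. So by~\eqref{eq:sum}, the step lowers $\dist_H(z,x)$ by more than $W$ for some $z\in\{s,t\}$. Charge the pair $(z,x)$. By~\eqref{eq:each}, a pair has error at most $2W$ after its first charge, so it is charged at most twice in all. By Theorem~\ref{thm:main}, a step that adds $m$ edges makes at least $dm/3$ charges. Hence $|E(H)|\le nd+6n|S|/d=O(n|S|^{1/2})$.
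\qed
\end{proof}

\subsection{Pairwise and All-pairs Spanners}

Given a subgraph $A$ and a node set $R$, call $(s,t)$ \emph{anchored} if $\pi=\pi(s,t)$ has nodes $u,v$, in this order and possibly equal, such that $\pi[s,u]$ and $\pi[v,t]$ lie in $A$, and $u,v$ have $A$-neighbors $r,r'\in R$ respectively. Adding a prefix and a suffix of each path is an idea from~\cite{Kavitha}, also used in~\cite{Bodwin,ABSKS}. We stop at the first sampled neighbor, as in the clustering of~\cite{BS}, so no threshold on the prefix length is needed and no pair fails.

\begin{lemma}\label{lem:anchor}
Fix a constant $a\ge1$, let $p\ge1$, and set $d=\lfloor\min\{p^{1/(a+2)},n^{1/(a+1)}\}\rfloor$. There are a subgraph $A\supseteq H_0$ with $O(nd)$ edges and a set $R$ of $O(d^a)$ nodes such that every $(s,t)\in P$ is anchored or has $\pi(s,t)\subseteq A$.
\end{lemma}

\begin{proof}
Start with $A=H_0$, and put each node in $R$ independently with probability $\rho=d^a/n\le1$. By Markov's inequality, it suffices to add $O(nd)$ edges in expectation.

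Suppose that the first term attains the minimum, so $p=O(d^{a+2})$. For each demand pair, walk along $\pi(s,t)$ from $s$, adding edges until reaching a node $u$ with an $H_0$-neighbor in $R$. Do the same from $t$ to find $v$. If there is no such node, the whole path is added. A walk adds its $k$th missing edge only if $R$ avoids $\Gamma(\pi')$, where $\pi'$ is the subpath walked before that edge. We have $|\Gamma(\pi')|\ge dk/3$. For $k=1$ this holds because the last node of $\pi'$ selected $d$ edges, and for $k\ge2$ it follows from Theorem~\ref{thm:main} with $\ell=k-1$. So the expected number of new edges is at most
\[
2p\sum_{k\ge1}e^{-\rho dk/3}\ \le\ \frac{6p}{\rho d}\ =\ \frac{6np}{d^{a+1}}\ =\ O(nd).
\]

Otherwise $n=O(d^{a+1})$. Each node scans its edges in $G$ in a fixed order, and adds them up to and including the first one that leads to $R$ (all of them if none does). This adds at most $n/\rho=n^2/d^a=O(nd)$ edges in expectation. Both endpoints of any edge outside $A$ now have $A$-neighbors in $R$. So if $\pi(s,t)\not\subseteq A$, its longest prefix and suffix in $A$ anchor the pair.
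\qed
\end{proof}

Each spanner $H$ below contains $A$, so only anchored pairs need attention. There are two ways to serve them. First, if $H$ contains a shortest path tree of $G$ rooted at a node $x$ adjacent to $\pi(s,t)$, then
\begin{equation}\label{eq:tree}
\dist_H(s,t)\le\dist_G(s,x)+\dist_G(x,t)\le\dist_G(s,t)+2W.
\end{equation}
Second, let $Q$ be the walk from $r$ to $u$, along $\pi$ to $v$, and on to $r'$. Its length $w(Q)$ is at most $\dist_G(u,v)+2W$. Routing from $s$ to $t$ through $u,r,r',v$ shows that
\begin{equation}\label{eq:route}
\dist_H(r,r')\le w(Q)+\beta\quad\Longrightarrow\quad\dist_H(s,t)\le\dist_G(s,t)+4W+\beta.
\end{equation}

\begin{proof}[of Theorem~\ref{thm:two}]
Apply Lemma~\ref{lem:anchor} with $a=1$, and add a shortest path tree at each of the $O(d)$ nodes of $R$. By~\eqref{eq:tree} the error is at most $2W$. The size is $O(nd)$, where $d\le\min\{p^{1/3},n^{1/2}\}$.
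\qed
\end{proof}

The next construction follows Chechik~\cite{Chechik} and Kavitha~\cite{Kavitha}, and the repetition at its end is due to Bodwin~\cite{Bodwin}.

\begin{proof}[of Theorem~\ref{thm:four}]
Apply Lemma~\ref{lem:anchor} with $a=3/2$, so $d\le f(p):=\min\{p^{2/7},n^{2/5}\}$, and let $k=3n/d^2$. For all $r,r'\in R$, add a shortest $r$--$r'$ walk among those with at most $k$ edges outside $A$, if there is one. This adds $O(d^3k)=O(nd)$ edges. If an anchored pair has at most $k$ missing edges on its path, then its walk $Q$ is a candidate, and~\eqref{eq:route} applies with $\beta=0$.

Next, sample each node independently with probability $d/n$ and add shortest path trees at the sampled nodes, at expected cost at most $nd$. A shortest path $\pi$ with more than $k$ missing edges has $|\Gamma(\pi)|\ge n/d$ by Theorem~\ref{thm:main}. So~\eqref{eq:tree} applies to it with probability at least $1-1/e$.

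Repeat the whole construction on the pairs whose error still exceeds $4W$, until none remain, and take the union. After $i$ rounds, at most $pe^{-i}$ pairs remain in expectation. Since $f$ is nondecreasing and concave, the expected total size is $O(n\sum_{i\ge0}f(pe^{-i}))$. This is $O(np^{2/7})$, by a geometric series. It is also $O(n^{7/5}\log n)$, since $p\le n^2$ and so the terms with $i\ge2\ln n$ sum to $O(1)$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:eight}]
Apply Lemma~\ref{lem:anchor} with $a=2$ and, as in~\cite{ABSKS}, add the subset spanner of Theorem~\ref{thm:subset} on $R$. Then~\eqref{eq:route} applies with $\beta=4W$. The size is $O(nd+n|R|^{1/2})=O(nd)$, where $d\le\min\{p^{1/4},n^{1/3}\}$.
\qed
\end{proof}

\section{Closing the Error Gap}\label{sec:gap}

This section is an addition to the proofs above, and to our knowledge its result is new. It replaces the charging argument by the following theorem of Jiang, Munagala, and Wang.

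\begin{theorem}[{\cite[Theorem 1]{JMW}}]\label{thm:jmw}
Consider $N\ge1$ voters and finitely many candidates with positive costs. A committee is a set of candidates, and its cost is the sum of their costs. Suppose that each voter ranks all committees, with ties allowed, and never ranks a committee below one of its subsets. Then for every $K>0$ there is a committee $B$ of cost at most $K$ such that, for every committee $B'$ of cost $K'>0$, fewer than $32NK'/K$ voters strictly prefer $B'$ to $B$.
\end{theorem}

\begin{theorem}\label{thm:six}
Every $S\subseteq V$ has a $+2W$ subset spanner on $O(n|S|^{1/2})$ edges. Consequently, there is a $+6W$ pairwise spanner on $O(np^{1/4})$ edges, and a $+6W$ all-pairs spanner on $O(n^{4/3})$ edges.
\end{theorem}

\begin{proof}
Let $d=\lceil|S|^{1/2}\rceil$. The candidates are the paths $\pi(s,t)$ with $s,t\in S$ that have a missing edge, and the cost of a path is its number of missing edges. The voters are the $N=n|S|$ pairs $(z,x)\in S\times V$. Voter $(z,x)$ ranks a committee $B$ by $\dist_{H_0\cup B}(z,x)$, preferring smaller values. Apply Theorem~\ref{thm:jmw} with $K=96N/d$, and let $H=H_0\cup B$. This graph has at most $nd+K=O(n|S|^{1/2})$ edges.

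Suppose that $\dist_H(s,t)>\dist_G(s,t)+2W$ for some $s,t\in S$. Then $\pi=\pi(s,t)$ is a candidate, of cost $\ell$ say. For each $x\in\Gamma(\pi)$, inequality~\eqref{eq:sum} with $H'=H_0\cup\pi$ shows that $(s,x)$ or $(t,x)$ strictly prefers $\{\pi\}$ to $B$. By Theorem~\ref{thm:main}, this gives more than $d\ell/3=32N\ell/K$ such voters, a contradiction.

For the remaining claims, use this subset spanner in the proof of Theorem~\ref{thm:eight}, so that $\beta=2W$.
\qed
\end{proof}

\section{Conclusions and Open Questions}

Once a shortest path is cut at its missing edges, the weighted neighborhood bound has essentially the unweighted proof, and the same tight constant. Two questions remain about Theorem~\ref{thm:six}. It asserts only existence, and a direct polynomial-time construction would be welcome. It also measures error by the global maximum weight $W$, whereas~\cite{EGN,ABHKS,LL} use the heaviest edge of $\pi(s,t)$. We do not know whether the same sizes are possible with this local error.

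\end{document}
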